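\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\sd}{\triangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Df}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\title{Sharp Universal Lipschitz Extension Constants\\
for Direct Sums of Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A.~Brudnyi and Yu.~Brudnyi proved that Banach-valued Lipschitz functions
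on a subset of a direct sum of Gromov hyperbolic spaces of bounded geometry
extend linearly to every ambient metric space. We determine the order of
the best constant. For the $p$-sum of $N$ hyperbolic spaces containing
binary trees it is $N^{\min(1,\,1/2+1/p)}$, and there is a similar formula
for every symmetric norm. In particular, for a Riemannian product of
hyperbolic planes the constant is proportional to the dimension. We also
show that the factor $\log D$ in their extension theorem for spaces of
pointwise homogeneous type is optimal.
\end{abstract}

\section{Formulation of Main Results}

We begin with the notation and definitions used in the statements.

For a metric space $(M,d)$ and a Banach space $X$, let $Lip(M,X)$ be the
space of Lipschitz maps $f:M\to X$, with the Lipschitz constant $L(f)$ as
seminorm. For $S\subset M$ put
\[
\lambda(S,M;X):=\inf\|T\|,
\]
where $T:Lip(S,X)\to Lip(M,X)$ runs over the linear operators with
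$Tf|_S=f$. A {\em $C$-isometric embedding} is a map that changes each
distance by a factor between $C^{-1}$ and $C$. We write $|x|_p$ for the
$l_p$-norm of a vector and $A\sd B$ for the symmetric difference of sets.

\begin{Df}\label{d:univ}
The universal extension constant of a metric space $U$ is
\[
c(U):=\sup\lambda(S,M;X),
\]
the supremum being over all Banach spaces $X$, all metric spaces $M$ and
all $S\subset M$ isometric to a subspace of $U$. The supremum restricted to
$X=\RR$ and finite $S$ is denoted by $c_{\RR}(U)$.
\end{Df}

The main theorem of Brudnyi and Brudnyi [BB1] says that $c(U)<\infty$ when
$U$ is a finite direct sum of Gromov hyperbolic spaces of bounded geometry.
Finiteness also follows from the work of Lang and Schlichenmaier [LS] on
Nagata dimension, made quantitative by Naor and Silberman [NS] and Basso
[Ba]. For the $p$-sum of $N$ copies of a fixed space, Basso's theorem gives
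$c(U)=O(N^{1+1/p})$. The published lower bounds known to us come from linear
projection constants and do not exceed the order $\sqrt N$; compare
[BB2] and [N].

We shall find the true order. The summands will be taken from the following
class.

\begin{Df}\label{d:class}
A metric space belongs to ${\cal N}(k,b)$ if for every $r>0$ it is covered by
$k$ families of sets of diameter at most $br$, distinct sets of the same
family being at distance greater than $r$. It is $C$-branching if it admits a
$C$-isometric embedding of the vertex set of the infinite binary tree.
\end{Df}

\begin{Ex}\label{ex}
{\rm (a) A space belongs to some ${\cal N}(k,b)$ exactly when its Nagata
dimension is finite [LS, Section 2]. This holds for every Gromov hyperbolic
space of bounded geometry: by [BB1, Section 2] such a space embeds
bi-Lipschitzly in some $\HH^n\oplus\RR^{n'}$, which has finite Nagata
dimension by [LS].\\
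(b) The spaces $\HH^n$, $n\ge2$, are branching, see [BB2, Section 7]. So are
the regular trees of degree at least three. So are the Cayley graphs of
nonelementary hyperbolic groups, since these groups contain undistorted free
subgroups of rank two [Gr].}
\end{Ex}

Let $E=(\RR^N,\|\cdot\|_E)$ be {\em symmetric}: the norm is invariant under
permutations and sign changes of the coordinates, and the basis vectors have
norm one. Set
\[
\varphi(E):=\|(1,\dots,1)\|_E,\qquad
\theta(E):=\max\{\|x\|_E:\ |x|_2\le1\}.
\]
The sum $\oplus_E(M_i,d_i)$ is the set $\prod_{i=1}^NM_i$ with the metric
$\|(d_i(x_i,x_i'))_{i=1}^N\|_E$. For $E=l_p^N$ this is the direct $p$-sum.

The first main result is

\begin{Th}\label{t:main}
Let $M_1,\dots,M_N\in{\cal N}(k,b)$ be $C$-branching, and let
$U:=\oplus_EM_i$. Then
\begin{equation}\label{e:main}
\frac{c_0}{C^2}\cdot\frac{\sqrt N\,\varphi(E)}{\theta(E)}\le c_{\RR}(U)\le c(U)
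\le c_1\sqrt k\,(b+1)\cdot\frac{\sqrt N\,\varphi(E)}{\theta(E)},
\end{equation}
where $c_0,c_1>0$ are numerical constants.
\end{Th}

Since $\varphi(l_p^N)=N^{1/p}$ and $\theta(l_p^N)=N^{\max(1/p-1/2,\,0)}$, we
obtain

\begin{Cor}\label{c:p}
Let $H$ be a branching Gromov hyperbolic space of bounded geometry, and let
$U$ be the direct $p$-sum of $N$ copies of $H$, $1\le p\le\infty$. Up to
factors depending only on $H$, both $c(U)$ and $c_{\RR}(U)$ equal
\[
N\quad\hbox{for}\quad 1\le p\le2,\qquad\qquad
N^{\frac12+\frac1p}\quad\hbox{for}\quad 2\le p\le\infty .
\]
\end{Cor}

\begin{Rem}\label{r:1}
{\rm (a) The case $p=2$ includes the Riemannian symmetric space $(\HH^2)^N$,
whose universal constant is therefore proportional to its dimension. Here the
ambient space matters: extension from a subset to $(\HH^2)^N$ itself costs
only $O(\sqrt N)$, see Remark \ref{r:int}.\\
(b) The lower bound applies to nonlinear Banach-valued extension as well. For
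finite $S$, a $K$-Lipschitz extension of the canonical map of $S$ into its
Lipschitz-free space yields, by duality, a scalar linear extension operator
of norm at most $K$.}
\end{Rem}

The second main result concerns the other extension theorem of [BB1], which
deals with the following generalization of spaces with a doubling measure.

\begin{Df}\label{d:pw}
A metric space $M$ is of pointwise homogeneous type with doubling constant
$D$ and consistency constant $C$ if it carries Borel measures
$\{\mu_x\}_{x\in M}$ such that, for all $x,x'\in M$ and $R>0$,
\begin{itemize}
\item[(i)] $0<\mu_x(B_{2R}(x))\le D\mu_x(B_R(x))<\infty$;
\item[(ii)] $|\mu_x-\mu_{x'}|(B_R(x))\le C\,\mu_x(B_R(x))\,d(x,x')/R$.
\end{itemize}
Here $B_R(x)$ is the open ball.
\end{Df}

For such a space, [BB1] and [BB2] bound $\lambda(S,M;X)$ by a numerical
multiple of $(C+1)(\log_2D+1)$. This is the analogue of the bounds of
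Johnson, Lindenstrauss and Schechtman [JLS] for finite-dimensional normed
spaces and of Lee and Naor [LN] for doubling spaces. We show that its
dependence on $D$ cannot be improved.

\begin{Th}\label{t:pw}
For every integer $\nu\ge5$ there are a space $M$ of pointwise homogeneous
type with $D=2^\nu$ and $C=18$, and a finite set $S\subset M$, such that
\[
\lambda(S,M;\RR)\ge 2^{-22}\,\nu .
\]
Moreover, $\mu_x(B_R(x))=v_\nu R^\nu$ for all $x$ and $R$, where $v_\nu$ is
the volume of the unit ball of $l_1^\nu$.
\end{Th}

\begin{Rem}\label{r:2}
{\rm (a) We do not settle the corresponding problems for doubling spaces,
normed spaces or sets of given cardinality, for which see [NR] and [N]. Our
sets $S$ are far too large for that.\\
(b) Theorem \ref{t:pw} is separated from the doubling problem only by the
value of a numerical constant. Suppose that $C\le1/8$ and $y\in B_R(x)$. Then
(i) and (ii) give
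\[
\mu_x(B_{R/4}(y))\ge\tfrac12\mu_y(B_{R/4}(y))\ge\tfrac12D^{-3}\mu_y(B_{2R}(y))
\ge\tfrac14D^{-3}\mu_x(B_R(x)).
\]
So an $R/2$-separated subset of $B_R(x)$ has at most $4D^4$ points, and $M$
is doubling.}
\end{Rem}

Both lower bounds are derived from one result. To formulate it, fix integers
$n\ge4$ and $m\ge1$ and put
\[
Q:=\{0,1,\dots,2^m-1\}^n .
\]
Diameters of subsets of $Q$ refer to the $l_1$-metric. It helps to think of
$A\subset Q$ as the set of lamps that are lit, and of a pair $(q,A)$ as a
state of a lamplighter standing at $q$.

Let $Y=\RR^n\oplus Y_0$ be a finite-dimensional normed space; $Y_0=\{0\}$ is
allowed. We say that $Y$ has an {\em $\omega$-frame} if there are vectors
$u_1,\dots,u_l$ in its unit ball such that every $v\in[-1,1]^n\subset\RR^n$
can be written as
\begin{equation}\label{e:frame}
v=\sum_{i=1}^la_iu_i\qquad\hbox{with}\qquad \max_i|a_i|\le\omega/l .
\end{equation}
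Let $O:=(0,2^m)^n\times O_0$, where $O_0\subset Y_0$ is open and nonempty.
For $y=(x,\tau)\in O$ we denote by $[y]=[x]\in Q$ the coordinatewise integer
part of $x$.

\begin{Th}\label{t:key}
Let $Y$ have an $\omega$-frame, and let $S$ be a subspace of a metric space
$(M,d)$. Assume that there are a bijection $\sigma:Q\times2^Q\to S$, a map
$z:O\times2^Q\to M$ and numbers $\kappa,\delta>0$ with the following
properties.
\begin{itemize}
\item[(a)] $d(\sigma(q,A),\sigma(q',A'))\ge\kappa\,(1+\diam(A\sd A')/n)$
whenever $A\ne A'$;
\item[(b)] $z(\cdot,A)$ is $1$-Lipschitz for every $A$;
\item[(c)] $z(y,A)=z(y,A\sd\{[y]\})$;
\item[(d)] $d(z(y,A),\sigma([y],A))\le\delta$.
\end{itemize}
Then
\[
\lambda(S,M;\RR)\ge\frac{2^{-16}\,\kappa}{\omega/n+2^{-m}\delta}.
\]
\end{Th}

By (c), an extended function cannot depend on the lamp at the current
position. The theorem estimates the cost of achieving this at all positions
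simultaneously. Averaging an extension over a group, as we do over the lamp
group, goes back to Lindenstrauss [L]. The main step, Proposition
\ref{p:dec}, solves a divergence equation by bounded fields that depend
nonlinearly on the data. It is in the spirit of Bourgain and Brezis [BoBr],
but the dependence has to be Lipschitz and the constants independent of $n$.

\section{Proofs of Theorems \ref{t:main} and \ref{t:pw}}

In this section Theorem \ref{t:key} is taken for granted. We write $\varphi$
and $\theta$ for $\varphi(E)$ and $\theta(E)$. Note that
$\varphi/\sqrt N\le\theta\le\sqrt N$.

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}: the upper bound.}
We first record a version of the Whitney-type gluing used in [JLS] and [LN].
Put $S^s:=\{x\in M:\ d(x,S)<s\}$.

\begin{Lm}\label{l:glue}
Let $B\ge1$. Suppose that for every $s>0$ there is a partition of unity
$\{\phi_I\}$ on $S^s$, with finitely many nonzero terms at each point, such
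that
\[
\sum_I|\phi_I(x)-\phi_I(x')|\le\frac{2d(x,x')}{s},\qquad
\diam\{\phi_I>0\}\le Bs .
\]
Then $\lambda(S,M;X)\le205B$ for every Banach space $X$.
\end{Lm}
\pf We may assume that $S$ is closed. For each nonzero $\phi_I$ choose
$a_I\in S$ within distance $s$ of a point of $\{\phi_I>0\}$. Then
$d(x,a_I)\le2Bs$ whenever $\phi_I(x)>0$. Put $f_s:=\sum_I\phi_If(a_I)$. If
$L(f)\le1$, $x,x'\in S^s$ and $a\in S$, then
\begin{align}
\|f_s(x)-f(a)\|&\le3Bs&&\hbox{for }d(x,a)\le s,\label{e:g1}\\
\|f_s(x)-f_s(x')\|&\le8Bd(x,x')&&\hbox{for }d(x,x')\le s.\label{e:g2}
\end{align}
For (\ref{e:g2}), take $a\in S$ with $d(x,a)<s$ and write the difference as
$\sum_I(\phi_I(x)-\phi_I(x'))(f(a_I)-f(a))$. In each nonzero term
$d(a_I,a)\le4Bs$.

Let $\chi_j(t):=(1-|\log_2t-j|)_+$ and $s_j:=2^{j+2}$ for $j\in\ZZ$. The
$\chi_j$ sum to one, and $\chi_j(t)\ne0$ implies $2t<s_j<8t$. Define
$Tf:=f$ on $S$, and
\[
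Tf(x):=\sum_j\chi_j(d(x,S))f_{s_j}(x),\qquad x\notin S .
\]
Given $x,x'$, put $e:=d(x,x')$, $t:=d(x,S)$, $t':=d(x',S)$, and assume
$t'\le t$. Choose $a,a'\in S$ with $d(x,a)\le3t/2$ and $d(x',a')\le3t'/2$.
If $e\ge t/4$, then by (\ref{e:g1})
\[
\|Tf(x)-Tf(x')\|\le48Bt+d(a,a')\le48Bt+3t+e\le205Be .
\]
If $e<t/4$, then $t'\ge3t/4$, and only indices with $3t/2<s_j<8t$ occur in
\[
Tf(x)-Tf(x')=\sum_j(\chi_j(t)-\chi_j(t'))(f_{s_j}(x)-f(a))
+\sum_j\chi_j(t')(f_{s_j}(x)-f_{s_j}(x')).
\]
Since $\sum_j|\chi_j(t)-\chi_j(t')|\le2\log_2(t/t')\le4e/t$, the norm of this
vector is at most $96Be+8Be$. \epf

Now let $S\subset M$ be identified with a subspace of $U$. Put
$\beta:=\sqrt N/\theta\ge1$. Given $s>0$, set $r:=32\sqrt k\,\beta s$ and
choose in each $M_i$ families ${\cal B}_{i1},\dots,{\cal B}_{ik}$ as in
Definition \ref{d:class}. For $a=(a_i)\in S$ let
\[
t_{ij}(a):=\Bigl(1-\frac4r\,d_i\bigl(a_i,\textstyle\bigcup{\cal B}_{ij}\bigr)\Bigr)_+ .
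\]
Each map $t_j:=(t_{ij})_{i=1}^N:S\to E$ is $4/r$-Lipschitz.

We extend these maps to $M$ by the usual $2$-summing argument. By duality
there is $\xi$ in the unit ball of $E^*$ with $|\xi|_2=\theta$. As $g$ runs
over the signed permutations, the average of $g\xi\otimes g\xi$ is
$\theta^2/N$ times the identity. By McShane's theorem,
$\langle g\xi,t_j\rangle$ extends to a $4/r$-Lipschitz function $h_{g,j}$ on
$M$. The average over $g$ of $N\theta^{-2}h_{g,j}\,g\xi$ is an extension of
$t_j$, which we again denote by $t_j$. Pairing it with a Euclidean unit
vector and using the Cauchy--Schwarz inequality, we see that it is
$4\beta/r$-Lipschitz as a map into $l_2^N$. Hence
\begin{equation}\label{e:t}
\Bigl(\sum_{i,j}|t_{ij}(x)-t_{ij}(x')|^2\Bigr)^{1/2}\le\frac{d(x,x')}{8s},
\qquad x,x'\in M .
\end{equation}

For $x\in S^s$ put $w_{ij}(x):=(t_{ij}(x)-1/2)_+$. By (\ref{e:t}),
$\max_jw_{ij}(x)\ge3/8$ for every $i$. Suppose that $w_{ij}(x)>0$. Then every
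$a\in S$ with $d(x,a)<3s$ has $t_{ij}(a)>0$, so $a_i$ lies within $r/4$ of a
member of ${\cal B}_{ij}$. Since $6s+r/2<r$, this member does not depend on
$a$; call it $B_{ij}(x)$. For the same reason $B_{ij}(x)=B_{ij}(x')$ if both
are defined and $d(x,x')\le s$.

Let $\eta_i(x)$ be the unit vector obtained by normalizing, in $l_2$, the
vector with coordinate $w_{ij}(x)$ at the index $(j,B_{ij}(x))$ for each $j$
with $w_{ij}(x)>0$, and with all other coordinates zero. Let $\phi_I(x)$ be
the squares of the coordinates of
$\eta(x):=\eta_1(x)\otimes\dots\otimes\eta_N(x)$. They form a partition of
unity on $S^s$. The numbers $\langle\eta_i(x),\eta_i(x')\rangle$ lie in
$[0,1]$, so for $d(x,x')\le s$
\begin{align*}
\sum_I|\phi_I(x)-\phi_I(x')|&\le2|\eta(x)-\eta(x')|_2
\le2\Bigl(\sum_i|\eta_i(x)-\eta_i(x')|_2^2\Bigr)^{1/2}\\
&\le2\cdot\frac{16}3\cdot\frac{d(x,x')}{8s}\le\frac{2d(x,x')}s .
\end{align*}
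For $d(x,x')>s$ the last bound is trivial.

Finally, suppose that $\phi_I(x)$ and $\phi_I(x')$ are positive, and that
$a,a'\in S$ are within $s$ of $x,x'$, respectively. Then
$d_i(a_i,a_i')\le(b+1)r$ for all $i$, and so
$d(x,x')\le2s+(b+1)r\varphi$. Lemma \ref{l:glue} applies with
$B=2+32\sqrt k\,(b+1)\beta\varphi$. This proves the upper bound in
(\ref{e:main}). \epf

\begin{Rem}\label{r:int}
{\rm If $M=U$ and $E=l_2^N$, the maps $t_j$ are already defined on $M$ and
are $4/r$-Lipschitz into $l_2^N$. We may then replace $\beta$ by $1$, which
gives the estimate quoted in Remark \ref{r:1}(a).}
\end{Rem}

\noindent{\bf Proof of Theorem \ref{t:main}: the lower bound.}
Since $\sqrt N\varphi/\theta\le N$ and $c_{\RR}(U)\ge1$, we may assume that
$N\ge8$. Put $n:=\lfloor N/2\rfloor$.

The space $Y$ will come from Kashin's theorem [K], in the following form (see
[P, Chapter 6]). There is a numerical constant $c>0$ such that, with
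probability greater than $1/2$, a uniformly distributed $2n$-dimensional
subspace of $\RR^{3n}$ satisfies
\begin{equation}\label{e:kashin}
|a|_1\ge c\sqrt n\,|a|_2\qquad\hbox{for all its vectors }a .
\end{equation}
Its use for producing expansions with small coefficients is familiar from
[LV].

\begin{Lm}\label{l:kashin}
There is a normed space $Y=\RR^n\oplus Y_0$ with a $3c^{-2}\sqrt n$-frame
such that $\|x\|\ge|x|_2$ for all $x\in\RR^n$.
\end{Lm}
\pf Choosing at random, we find an orthogonal decomposition
$\RR^{3n}=E_0\oplus E_1\oplus E_2$ into $n$-dimensional subspaces such that
(\ref{e:kashin}) holds on both $E_0\oplus E_1$ and $E_1\oplus E_2$. Identify
$E_1$ isometrically with Euclidean $\RR^n$, and put $Y_0:=E_2$. Let $\Pi$ be
the orthogonal projection onto $Y=E_1\oplus E_2$. Set
$u_i:=c\sqrt n\,\Pi e_i$ for $1\le i\le3n$, and take the convex hull of the
$\pm u_i$ as the unit ball of $Y$.

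If $x=\sum a_iu_i$ lies in $E_1$, then $a\in E_0\oplus E_1$. Therefore
$|x|_2\le c\sqrt n|a|_2\le|a|_1$, which proves $|x|_2\le\|x\|$.

For $\xi\in Y$ we have
$\sum_i|\langle\xi,u_i\rangle|=c\sqrt n|\xi|_1\ge c^2n|\xi|_2$. So the convex
set $\{\sum a_iu_i:\ |a_i|\le1\}$ contains the Euclidean ball of $Y$ of
radius $c^2n$. Since $|v|_2\le\sqrt n$ on $[-1,1]^n$, we obtain
(\ref{e:frame}) with $|a_i|\le c^{-2}n^{-1/2}$. \epf

Next we place the states $(q,A)$ in a product of $2n$ trees. This is a
multidimensional variant of the Diestel--Leader model of the lamplighter
group, see [W].

For $1\le i\le n$, the vertices of the tree ${\cal T}_i^+$ are the pairs
$(t,B)$, where $t$ is an integer with $-1\le t<2^m$ and
$B\subset\{\alpha\in Q:\ \alpha_i\le t\}$. The root is $(-1,\emptyset)$, and
the parent of any other vertex $(t,B)$ is
$(t-1,B\cap\{\alpha_i\le t-1\})$.

The vertices of ${\cal T}_i^-$ are the pairs $(t,B)$ with $0\le t<2^m$ and
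$B\subset\{\alpha\in Q:\ \alpha_i>t\}$. The root is $(2^m-1,\emptyset)$, and
the parent of any other vertex $(t,B)$ is $(t+1,B\cap\{\alpha_i>t+1\})$.

All edges have length one. To a state $(q,A)$ we assign the vertices
\[
(q_i,A\cap\{\alpha_i\le q_i\})\in{\cal T}_i^+,\qquad
(q_i,A\cap\{\alpha_i>q_i\})\in{\cal T}_i^- .
\]
This assignment is injective. Denote by $\Delta_i^\pm$ the distances in
${\cal T}_i^\pm$ between the vertices assigned to $(q,A)$ and $(q',A')$.

\begin{Lm}\label{l:trees}
(a) If $A\ne A'$, then
$\sum_i(\Delta_i^++\Delta_i^-)\ge n+\diam(A\sd A')$.\\
(b) If the $i$-th coordinates of the points of $(A\sd A')\cup\{q,q'\}$ lie in
an interval of length $w_i$, then $\Delta_i^\pm\le2(w_i+1)$.
\end{Lm}
\pf Let $t_-$ and $t_+$ be the least and the greatest $i$-th coordinates of
points of $A\sd A'$. A common ancestor $(t,B)$ of the two vertices has
$t\le t_--1$ in ${\cal T}_i^+$ and $t\ge t_+$ in ${\cal T}_i^-$. Hence
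$\Delta_i^+\ge q_i-t_-+1$ and $\Delta_i^-\ge t_+-q_i$. Adding these and
summing over $i$ gives (a).

For (b), we may take the interval to be $[t_0,t_1]$ with integers
$0\le t_0\le t_1<2^m$. The two vertices have a common ancestor with
$t=t_0-1$ in ${\cal T}_i^+$, and one with $t=t_1$ in ${\cal T}_i^-$. \epf

Choose an integer $h\ge1$ such that no vertex of these trees has more than
$2^h$ children. Label the children of each vertex by distinct binary words of
length $h$, each followed by $h$ zeros. Concatenating labels along the path
from the root embeds each tree in the binary tree, and multiplies every
distance by a factor between $h$ and $2h$.

We then embed the $2n$ trees in $M_1,\dots,M_{2n}$, and fix the last
coordinate if $N$ is odd. This identifies $Q\times2^Q$, through a bijection
$\sigma$, with a finite set $S\subset U$. Extension constants are unchanged
by rescaling, so we may give $S$ the metric $\rho$ equal to the metric of $U$
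divided by $h$.

Averaging over permutations shows that $\|v\|_E\ge\varphi|v|_1/N$. Since
$N\le3n$, Lemma \ref{l:trees}(a) gives condition (a) of Theorem \ref{t:key}
with
\begin{equation}\label{e:kappa}
\kappa=\varphi/(3C).
\end{equation}
In the situation of Lemma \ref{l:trees}(b), the inequality
$\|v\|_E\le\theta|v|_2$ gives
\begin{equation}\label{e:up}
\rho(\sigma(q,A),\sigma(q',A'))\le6C\theta\,|(w_i+1)_{i=1}^n|_2 .
\end{equation}

It remains to construct the ambient space. Take $Y$ from Lemma
\ref{l:kashin} and let $O_0:=\{\tau\in Y_0:\ \|\tau\|<1/2\}$. Consider chains
in $O\times2^Q$ made of steps of two kinds:
\begin{itemize}
\item from $(y,A)$ to $(y',A)$, of length $\|y-y'\|$;
\item from $(y,A)$ to $(y,A\sd\{[y]\})$, of length zero.
\end{itemize}
For $u,u'\in O\times2^Q$ let $g(u,u')$ be $12C\theta$ times the infimum of
the lengths of the chains joining them. This is a pseudometric. Put
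$\pi(y,A):=\sigma([y],A)$.

\begin{Lm}\label{l:speed}
With $\delta:=36C\theta\sqrt n$, we have
$\rho(\pi(u),\pi(u'))\le g(u,u')+\delta$.
\end{Lm}
\pf A chain of length $t$ traces a polygonal curve $(x(s),\tau(s))$,
$0\le s\le t$, in the convex set $O$; here $s$ is the arc length in $Y$. If
$|s-s'|\le1$, then
\[
|x(s)-x(s')|_2\le\|x(s)-x(s')\|\le|s-s'|+\|\tau(s)-\tau(s')\|\le2 .
\]
So the $i$-th coordinates of the points $[x(s)]$ lie in an interval of length
\[
w_i:=5+\sum_{j=1}^{\lfloor t\rfloor}|x_i(j)-x_i(j-1)| .
\]
By the triangle inequality in $l_2^n$, $|(w_i+1)_i|_2\le2t+6\sqrt n$. Both
end positions, and all lamps switched by the chain, are among the points
$[x(s)]$. Now (\ref{e:up}) gives
$\rho(\pi(u),\pi(u'))\le12C\theta t+\delta$. \epf

Let $M:=l_\infty(S)$, with $S$ embedded isometrically by
$a\mapsto\rho(a,\cdot)$. Define $z:O\times2^Q\to M$ by
\[
z(u)(a):=\inf_{u'}\{g(u,u')+\rho(\pi(u'),a)\},\qquad a\in S .
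\]
This map is $1$-Lipschitz with respect to $g$. By Lemma \ref{l:speed},
\[
\rho(\pi(u),a)-\delta\le z(u)(a)\le\rho(\pi(u),a).
\]
Thus conditions (b), (c), (d) of Theorem \ref{t:key} hold once the norm of
$Y$ is multiplied by $12C\theta$. With this norm $Y$ has an $\omega$-frame
for $\omega=36c^{-2}C\theta\sqrt n$.

Neither $\omega$ nor $\delta$ depends on $m$. Letting $m\to\infty$ in Theorem
\ref{t:key} and using (\ref{e:kappa}), we get
\[
c_{\RR}(U)\ge\frac{2^{-16}\kappa n}{\omega}
=\frac{2^{-16}c^2}{108\,C^2}\cdot\frac{\sqrt n\,\varphi}{\theta}.
\]
Since $n\ge N/3$, the proof is complete. \epf

\noindent{\bf Proof of Theorem \ref{t:pw}.}
Put $n:=\nu-1$ and choose $m$ with $2^m\ge2n$. For $\alpha\in Q$ and
$p\in l_1^\nu$, let $\rho_\alpha(p)$ be the distance from $p$ to the cell
$(\alpha+[0,1]^n)\times\{0\}$. On $l_1^\nu\times2^Q$ set
\[
d((p,A),(p',A')):=\max\Bigl\{|p-p'|_1,\
\max_{\alpha\in A\sd A'}\frac{\rho_\alpha(p)+\rho_\alpha(p')}8\Bigr\}.
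\]
The triangle inequality holds because each $\rho_\alpha$ is $1$-Lipschitz and
$A\sd A''\subset(A\sd A')\cup(A'\sd A'')$. Let $M$ be the metric space
obtained by identifying points at distance zero.

For $x=(p,A)$ and $c\in l_1^\nu$ write $t:=|c-p|_1$. Let $\mu_x$ be the law
of the point
\begin{equation}\label{e:mu}
\bigl(c,\ \{\alpha\in A:\ \rho_\alpha(c)>r\}\bigr),
\end{equation}
where $c$ is distributed by Lebesgue measure and, given $c$, the number $r$
is uniform on $[2t,3t]$. A lamp with $\rho_\alpha(p)=0$ never belongs to the
set in (\ref{e:mu}), so $\mu_x$ depends only on the point $x\in M$.

A lamp removed from $A$ in (\ref{e:mu}) satisfies
$\rho_\alpha(c)+\rho_\alpha(p)\le7t$. Hence the point (\ref{e:mu}) is at
distance exactly $t$ from $x$. It follows that $\mu_x(B_R(x))=v_\nu R^\nu$,
and condition (i) of Definition \ref{d:pw} holds with $D=2^\nu$.

To check (ii), let $x'=(p',A')$, $e:=d(x,x')$ and $t':=|c-p'|_1$. Every
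$\alpha\in A\sd A'$ has $\rho_\alpha(p)\le5e$. If $t\ge7e$, then for such
$\alpha$
\[
\rho_\alpha(c)\le t+5e\le2\min(t,t').
\]
In this case the conditional laws of $\mu_x$ and $\mu_{x'}$ given $c$ are the
images, under one and the same map, of the uniform laws on $[2t,3t]$ and
$[2t',3t']$. Their difference has total variation norm at most
$6|t-t'|/\max(t,t')\le6e/t$. If $t<7e$, that norm is at most $2\le14e/t$.
Therefore
\[
|\mu_x-\mu_{x'}|(B_R(x))\le14e\int_{|c-p|_1<R}\frac{dc}{|c-p|_1}
=\frac{14\nu}{\nu-1}\cdot\frac eR\,v_\nu R^\nu ,
\]
which gives (ii) with $C=18$.

We now apply Theorem \ref{t:key} with $Y=l_1^n$, whose standard basis is an
$n$-frame. Set
\[
\sigma(q,A):=((q,n),A),\qquad z(y,A):=((y,0),A),
\]
and let $S$ be the image of $\sigma$. Conditions (b), (c), (d) hold with
$\delta=2n$.

For (a), observe that $\rho_\alpha((q,n))\ge\max(n,|q-\alpha|_1)$. If
$A\ne A'$ and $e:=d(\sigma(q,A),\sigma(q',A'))$, this gives $n\le4e$ and
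$\diam(A\sd A')\le8e$. So $\sigma$ is injective and (a) holds with
$\kappa=n/12$. We conclude that
$\lambda(S,M;\RR)\ge2^{-16}n/24\ge2^{-22}\nu$. \epf

\section{Proof of Theorem \ref{t:key}}

The proof has three parts. In the first we construct bounded flows with
prescribed sparse sources. In the second we represent a function whose
average under switching a lamp equals one as the divergence of such flows, up
to a small remainder. In the third we test an extension operator against this
representation.

Throughout,
\[
\gamma:=2^{-n/2}\le1/4 .
\]
For $0\le j\le m$, the set $Q$ is partitioned into dyadic cubes of side $2^j$,
called cubes of {\em level $j$}. The one containing $q$ is denoted by
$W_j(q)$. Thus $W_0(q)=\{q\}$ and $W_m(q)=Q$.

\bigskip
\noindent{\bf A. \underline{Flows with sparse sources}}
\medskip

A {\em flow} is a real function $V$ on the edges $(q,q+e_i)$ of the grid $Q$,
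extended by zero to the other edges of $\ZZ^n$. Its divergence is
\[
\dv V(q):=\sum_{i=1}^n\bigl(V(q,q+e_i)-V(q-e_i,q)\bigr).
\]

\begin{Lm}\label{l:flow}
Let $W$ be a cube of side $s$, and let $u:W\to[0,1]$ have mean
$\bar u\le\gamma$. Then there is a flow $V$, supported on the edges of $W$,
such that $\dv V=u-\bar u$ on $W$ and $\|V\|_\infty\le2s/n$.
\end{Lm}
\pf For $G\subset W$, let $\partial G$ be the set of edges joining $G$ to
$W\setminus G$. By the max-flow min-cut theorem [Ga], it suffices to prove
that
\begin{equation}\label{e:cut}
\Bigl|\sum_{q\in G}(u(q)-\bar u)\Bigr|\le\frac{2s}n|\partial G| .
\end{equation}
Neither side changes when $G$ is replaced by its complement. So we assume
that $\beta:=|G|/s^n$ lies in $(0,1/2]$.

We use the standard entropy form of the edge-isoperimetric inequality, cf.\
[BL]. Let $\zeta$ be uniformly distributed on $G$. By the chain rule, its
entropy $\ln|G|$ is at least the sum over $i$ of the entropies of $\zeta_i$
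conditioned on the other coordinates. This means that
\[
|G|\ln\frac1\beta\le\sum_{\ell}|G\cap\ell|\ln\frac{s}{|G\cap\ell|},
\]
where $\ell$ runs over the axis-parallel lines of $W$ that meet $G$. Each
term is at most $s/{\rm e}$, and it vanishes unless $\ell$ contains an edge
of $\partial G$. Hence
\[
s^n\beta\ln(1/\beta)\le s|\partial G|/{\rm e}.
\]

The left-hand side of (\ref{e:cut}) is at most $s^n\min(\beta,\gamma)$.
Moreover,
\[
\min(\beta,\gamma)\ln(1/\gamma)\le\beta\ln(1/\beta).
\]
For $\beta\le\gamma$ this is clear. For $\gamma\le\beta\le1/2$ it follows
from the concavity of $\beta\ln(1/\beta)$ and the inequality
$\gamma\ln(1/\gamma)\le\frac14\ln4=\frac12\ln2$. Since
${\rm e}\ln(1/\gamma)\ge n/2$, we obtain (\ref{e:cut}). \epf

\begin{Lm}\label{l:morrey}
Let $h:Q\to[0,1]$ be constant on the cubes of level $j$. Assume that its mean
over each cube of level $j+i$ is at most $\gamma^i$, for $0\le i\le m-j$.
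Then $h=\dv V+\bar h$, where $\|V\|_\infty\le8\cdot2^j/n$ and $\bar h$ is a
constant in $[0,2^{j-m}]$.
\end{Lm}
\pf Let $h_i$ be obtained by averaging $h$ over the cubes of level $j+i$.
Then $h_0=h$, and $\bar h:=h_{m-j}$ is a constant not exceeding
$\gamma^{m-j}\le2^{j-m}$. Apply Lemma \ref{l:flow} to $\gamma^{-i}h_i$ on
each cube of level $j+i+1$. These cubes have disjoint sets of edges, so
$h_i-h_{i+1}$ is the divergence of a flow bounded by
$\gamma^i2^{j+i+2}/n$. Sum over $i$ and use $2\gamma\le1/2$. \epf

\medskip
\noindent{\bf B. \underline{Random sampling of lamps}}
\medskip

Declare each cube of level less than $m$ {\em open} with probability $\gamma$,
and {\em closed} otherwise, independently of all other cubes. Put $Z_0:=Q$
and
\[
Z_j:=\{\alpha\in Q:\ W_0(\alpha),\dots,W_{j-1}(\alpha)\hbox{ are all open}\},
\qquad1\le j\le m .
\]
For $G\subset Q$ define
\[
\capa(G):=\sum_{j=0}^m2^j\,\PP(G\cap Z_j\ne\emptyset).
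\]

\begin{Lm}\label{l:cap}
For nonempty $G\subset Q$ we have $\capa(G)\le2^{11}(1+\diam(G)/n)$.
\end{Lm}
\pf Let $i\ge0$ be the least integer with $\diam G\le2^in$. Then
$2^i\le2(1+\diam(G)/n)$. If $i\le m$, index the cubes of level $i$ by points
of $\ZZ^n$ in the natural way. The indices of those meeting $G$ lie in an
$l_1$-ball of radius $2n$, so their number is at most
\[
2^{2n}\sum_{v\in\ZZ^n}2^{-|v|_1}=12^n\le\gamma^{-8}.
\]
If $G\cap Z_j\ne\emptyset$ with $j>i$, then one of these cubes is open,
together with the cubes of levels $i+1,\dots,j-1$ containing it. Hence
$\PP(G\cap Z_j\ne\emptyset)\le\gamma^{j-i-8}\le4^{i+8-j}$ for $j>i+8$.
Bounding the remaining probabilities by one, we get
$\capa(G)\le3\cdot2^{i+8}$. \epf

\begin{Prop}\label{p:dec}
There are functions $\Phi:Q\times2^Q\to\RR$ and $r:2^Q\to\RR$, and flows
$V_{j,G}$ $(0\le j\le m$, $G\subset Q)$, such that $r(\emptyset)=0$ and
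\begin{gather}
\Phi(q,A)+\Phi(q,A\sd\{q\})=2,\label{e:p1}\\
\Phi(q,A)=\sum_{j=0}^m\EE\bigl[\dv V_{j,A\cap Z_j}(q)\bigr]+r(A),\label{e:p2}\\
\|V_{j,G}\|_\infty\le16\cdot2^j/n,\qquad
|r(A)-r(A')|\le2^{1-m}\capa(A\sd A').\label{e:p3}
\end{gather}
\end{Prop}
\pf For $\alpha,q\in Q$ let $k(\alpha,q)$ be the least $k$ with
$W_k(\alpha)=W_k(q)$. Let $R=W_j(q)$ and $G\subset Q$. Denote by
${\cal I}(R,G)$ the event that there is no $\alpha\in G\setminus R$ for which
the cubes
\[
W_j(\alpha),\ W_{j+1}(\alpha),\ \dots,\ W_{k(\alpha,q)-1}(\alpha)
\]
are all open. This event does not depend on the choice of $q\in R$. It
involves only cubes of level at least $j$ that are disjoint from $R$. Put
\[
h_j(q,G):=\begin{cases}\PP({\cal I}(R,G))&\hbox{if }R\cap G\ne\emptyset,\\
0&\hbox{otherwise.}\end{cases}
\]

We claim that $h_j(\cdot,G)$ satisfies the assumptions of Lemma
\ref{l:morrey}. Fix a cube $W$ of level $j+i$. For each cube $R\subset W$ of
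level $j$ that meets $G$, let ${\cal O}(R)$ be the event that the cubes of
levels $j,\dots,j+i-1$ containing $R$ are all open. It has probability
$\gamma^i$ and is independent of ${\cal I}(R,G)$. If $R'\ne R$ is another such
cube, then ${\cal O}(R')$ excludes ${\cal I}(R,G)$. So the events
${\cal O}(R)\cap{\cal I}(R,G)$ are pairwise disjoint, and
\[
\sum_R\PP({\cal I}(R,G))\le\gamma^{-i}.
\]
Since $W$ contains $2^{in}=\gamma^{-2i}$ cubes of level $j$, the mean of
$h_j(\cdot,G)$ over $W$ is at most $\gamma^i$. This proves the claim.

Say that $A$ {\em covers} $q$ if $W_j(q)\cap A\cap Z_j\ne\emptyset$ for some
$j\le m$. The largest such index equals a given $j$ exactly when the
following three conditions hold, with $R=W_j(q)$:
\begin{itemize}
\item $R$ meets $A\cap Z_j$;
\item $R$ is closed (this condition is omitted for $j=m$);
\item the event ${\cal I}(R,A\cap Z_j)$ occurs.
\end{itemize}
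Indeed, given the first condition, the second says that no lamp of $A\cap R$
covers $q$ at a higher level, and the third says the same of the lamps of
$A\setminus R$. The set $Z_j$ is determined by the cubes of level less than
$j$. Conditioning on those cubes, we find
\[
\PP(A\hbox{ covers }q)=(1-\gamma)\sum_{j<m}\EE\,h_j(q,A\cap Z_j)
+\EE\,h_m(q,A\cap Z_m).
\]
Define
\[
\Phi(q,A):=\PP(A\hbox{ covers }q)+h_0(q,A).
\]

Suppose that $q\notin A$. Then $h_0(q,A)=0$, and $A\cup\{q\}$ always covers
$q$. Further, $A$ fails to cover $q$ exactly when
${\cal I}(\{q\},A\cup\{q\})$ occurs, so that
$\PP(A\hbox{ covers }q)=1-h_0(q,A\cup\{q\})$. These facts give (\ref{e:p1}).

We have also shown that $\Phi(q,A)=\sum_jc_j\,\EE\,h_j(q,A\cap Z_j)$ with
constants $0<c_j\le2$. By Lemma \ref{l:morrey} we can write
\[
c_jh_j(\cdot,G)=\dv V_{j,G}+r_j(G),\qquad
\|V_{j,G}\|_\infty\le16\cdot2^j/n,\quad0\le r_j(G)\le2^{1+j-m}.
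\]
Here $r_j(G)$ is the mean of $c_jh_j(\cdot,G)$, so $r_j(\emptyset)=0$. With
$r(A):=\sum_j\EE\,r_j(A\cap Z_j)$ we obtain (\ref{e:p2}). The estimate for
$r$ holds because $A\cap Z_j=A'\cap Z_j$ unless $A\sd A'$ meets $Z_j$. \epf

\medskip
\noindent{\bf C. \underline{Lower bound for the norm of an extension
operator}}
\medskip

Let $T:Lip(S,\RR)\to Lip(M,\RR)$ be a linear extension operator. Put
\[
K:=2^{11}\|T\|/\kappa .
\]
For $F:2^Q\to\RR$, let $[F]$ be the least constant such that
$|F(A)-F(A')|\le[F]\capa(A\sd A')$ for all $A,A'$. For $B\subset Q$ define a
function $F_B$ on $S$ by $F_B(\sigma(q,A)):=F(A\sd B)$. Condition (a) and
Lemma \ref{l:cap} show that
\begin{equation}\label{e:TF}
L(TF_B)\le K[F].
\end{equation}
For $y\in O$ consider the linear functional
\[
\nu_y(F):=2^{-|Q|}\sum_{B\subset Q}(TF_B)(z(y,B)).
\]

\begin{Lm}\label{l:nu}
For all $y,y'\in O$ and all $F$,
\begin{gather}
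|\nu_y(F)-\nu_{y'}(F)|\le K[F]\,\|y-y'\|,\label{e:n1}\\
|\nu_y(F)-F(\emptyset)|\le K[F]\,\delta,\label{e:n2}\\
\nu_y(\Phi([y],\cdot))=1.\label{e:n3}
\end{gather}
\end{Lm}
\pf Inequality (\ref{e:n1}) follows from (\ref{e:TF}) and (b). Inequality
(\ref{e:n2}) follows from (\ref{e:TF}) and (d), since
$(TF_B)(\sigma([y],B))=F(\emptyset)$. In particular, $\nu_y(1)=1$.

Let $q:=[y]$ and $F'(A):=F(A\sd\{q\})$. Then $F'_B=F_{B\sd\{q\}}$. By (c), the
substitution of $B\sd\{q\}$ for $B$ gives $\nu_y(F')=\nu_y(F)$. Applying
$\nu_y$ to (\ref{e:p1}) now yields (\ref{e:n3}). \epf

By (\ref{e:n1}), $y\mapsto\nu_y$ is a Lipschitz map from $O$ to a
finite-dimensional space. By the theorems of Rademacher and Fubini, there is
$\tau\in O_0$ such that this map is differentiable, in all the variables, at
$(x,\tau)$ for almost every $x\in\Omega:=(0,2^m)^n$. Fix such a $\tau$, and
write $\nu_x$ for $\nu_{(x,\tau)}$. At a point of differentiability, the
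derivative $\partial_u\nu_x$ is linear in $u\in Y$ and satisfies
\begin{equation}\label{e:der}
|\partial_u\nu_x(F)|\le K[F]\,\|u\| .
\end{equation}

Next we turn flows into vector fields. For a flow $V$, a point $x\in\Omega$
and $q:=[x]$, put
\[
\widetilde V_i(x):=(1-x_i+q_i)\,V(q-e_i,q)+(x_i-q_i)\,V(q,q+e_i).
\]
The component $\widetilde V_i$ is Lipschitz in $x_i$ and tends to zero as
$x_i$ tends to $0$ or to $2^m$. Also $|\widetilde V(x)|_\infty\le\|V\|_\infty$,
and $\sum_i\partial\widetilde V_i/\partial x_i=\dv V([x])$ almost everywhere.
Set
\[
w(x,A):=\sum_{j=0}^m\EE\,\widetilde V_{j,A\cap Z_j}(x)\in\RR^n .
\]
Insert (\ref{e:p2}) into (\ref{e:n3}), integrate over $\Omega$, and integrate
by parts in each variable. This gives
\begin{equation}\label{e:parts}
|\Omega|=-\int_\Omega\sum_{i=1}^n\partial_{e_i}\nu_x(w_i(x,\cdot))\,dx
+\int_\Omega\nu_x(r)\,dx .
\end{equation}
By (\ref{e:n2}) and (\ref{e:p3}), the second integrand is at most
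$2^{1-m}K\delta$.

To estimate the first integrand, fix a point $x$ of differentiability. We
expand in the frame separately for each pair $(j,G)$, {\em before} taking
expectations; the coefficients therefore need not depend linearly on the
vector being expanded. By (\ref{e:frame}) and (\ref{e:p3}),
\[
\widetilde V_{j,G}(x)=\sum_{s=1}^la_s(j,G)\,u_s,\qquad
|a_s(j,G)|\le\frac{16\cdot2^j\omega}{nl}.
\]
Put $F^s(A):=\sum_j\EE\,a_s(j,A\cap Z_j)$. Then $w(x,A)=\sum_sF^s(A)u_s$.
Since $A\cap Z_j=A'\cap Z_j$ unless $A\sd A'$ meets $Z_j$, we also have
\[
[F^s]\le\frac{32\,\omega}{nl}.
\]
By the linearity of the derivative and (\ref{e:der}),
\[
\Bigl|\sum_{i=1}^n\partial_{e_i}\nu_x(w_i(x,\cdot))\Bigr|
=\Bigl|\sum_{s=1}^l\partial_{u_s}\nu_x(F^s)\Bigr|\le\frac{32K\omega}n .
\]
This is a pointwise bound, so no measurable choice of the coefficients is
needed. Returning to (\ref{e:parts}), we conclude that
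\[
1\le K\Bigl(\frac{32\,\omega}n+2^{1-m}\delta\Bigr)
\le\frac{2^{16}\|T\|}\kappa\Bigl(\frac\omega n+2^{-m}\delta\Bigr).
\]
Theorem \ref{t:key} is proved. \epf

\begin{thebibliography}{BoBr}
\bibitem[Ba]{Ba} G. Basso, Lipschitz extension theorems with explicit
constants. Anal. Geom. Metr. Spaces 12 (2024); arXiv:2310.13554.
\bibitem[BB1]{BB1} A. Brudnyi and Yu. Brudnyi, A universal Lipschitz extension
property of Gromov hyperbolic spaces. Rev. Mat. Iberoam. 23 (2007), 861--896.
\bibitem[BB2]{BB2} A. Brudnyi and Yu. Brudnyi, Metric spaces with linear
extensions preserving Lipschitz condition. Amer. J. Math. 129 (2007),
217--314; arXiv:math/0404304.
\bibitem[BL]{BL} B. Bollob\'as and I. Leader, Edge-isoperimetric inequalities
in the grid. Combinatorica 11 (1991), 299--314.
\bibitem[BoBr]{BoBr} J. Bourgain and H. Brezis, On the equation
${\rm div}\,Y=f$ and application to control of phases. J. Amer. Math. Soc. 16
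(2003), 393--426.
\bibitem[Ga]{Ga} D. Gale, A theorem on flows in networks. Pacific J. Math. 7
(1957), 1073--1082.
\bibitem[Gr]{Gr} M. Gromov, Hyperbolic groups. In: Essays in Group Theory,
Springer, 1987, 75--263.
\bibitem[JLS]{JLS} W. B. Johnson, J. Lindenstrauss and G. Schechtman,
Extensions of Lipschitz maps into Banach spaces. Israel J. Math. 54 (1986),
129--138.
\bibitem[K]{K} B. S. Kashin, Diameters of some finite-dimensional sets and
classes of smooth functions. Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977),
334--351.
\bibitem[L]{L} J. Lindenstrauss, On nonlinear projections in Banach spaces.
Michigan Math. J. 11 (1964), 263--287.
\bibitem[LN]{LN} J. R. Lee and A. Naor, Extending Lipschitz functions via
random metric partitions. Invent. Math. 160 (2005), 59--95.
\bibitem[LS]{LS} U. Lang and T. Schlichenmaier, Nagata dimension,
quasisymmetric embeddings, and Lipschitz extensions. Int. Math. Res. Not.
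2005, no. 58, 3625--3655.
\bibitem[LV]{LV} Yu. Lyubarskii and R. Vershynin, Uncertainty principles and
vector quantization. IEEE Trans. Inform. Theory 56 (2010), 3491--3501.
\bibitem[N]{N} A. Naor, Extension, separation and isomorphic reverse
isoperimetry. arXiv:2112.11523.
\bibitem[NR]{NR} A. Naor and Y. Rabani, On Lipschitz extension from finite
subsets. Israel J. Math. 219 (2017), 115--161.
\bibitem[NS]{NS} A. Naor and L. Silberman, Poincar\'e inequalities,
embeddings, and wild groups. Compos. Math. 147 (2011), 1546--1572.
\bibitem[P]{P} G. Pisier, The Volume of Convex Bodies and Banach Space
Geometry. Cambridge University Press, 1989.
\bibitem[W]{W} W. Woess, Lamplighters, Diestel--Leader graphs, random walks,
and harmonic functions. Combin. Probab. Comput. 14 (2005), 415--433.
\end{thebibliography}
\end{document}
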